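\documentclass[aps,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\bk{\mathbf{k}}
\def\bx{\mathbf{x}}\def\bp{\mathbf{p}}\def\bw{\mathbf{w}}
\def\be{\mathbf{e}}\def\bU{\mathbf{U}}\def\bV{\mathbf{V}}
\def\bS{\mathbf{S}}\def\bD{\mathbf{D}}\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}\def\cK{\mathcal{K}}\def\cE{\mathcal{E}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arsech}{arsech}
\begin{document}
\title{Velocity correlations of Gross-Pitaevskii vortices and Jones-Roberts solitons without a core ansatz or infrared cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive angle-averaged velocity correlation functions for vortices and solitons of the planar Gross-Pitaevskii equation, with control of the error. For vortices in a disk of radius $R$, the correlator separates into a closed-form boundary part and a universal function of the exact core. We expand the latter in a convergent Bessel series whose first term is the exponential-core result of Bradley and Krause. For the exact stationary vortex the error is $O(\xi/R)$ at every separation, where $\xi$ is the healing length. The regularized correlator used so far has an error of order one and misses the negative correlations seen in experiment. We also obtain closed forms for Thomas-Fermi and Gaussian backgrounds. For Jones-Roberts solitons of any subsonic speed, we show that the compressible and incompressible correlators have $r^{-4}$ tails, and give their exact amplitudes in terms of the speed, energy, momentum and impulse. Finally, we retain the full anisotropy of the rarefaction pulse and show that its normalized correlator tends to a squared Lorentzian at the speed of sound.
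\end{abstract}
\maketitle

\section{Introduction}
Planar quantum fluids can now be probed at the level of their velocity field. In quantum fluids of light, interferometry returns both density and phase~\cite{baker}, and the compressible and incompressible parts of the flow have recently been imaged in an atomic Bose-Einstein condensate~\cite{kath}. Such measurements give access to the spectra and correlation functions used to diagnose quantum turbulence~\cite{nore,review}. Their interpretation calls for reference results on two elementary excitations: the quantum vortex, and the Jones-Roberts soliton~\cite{jr,jpr}, which changes from a vortex dipole into a rarefaction pulse as its speed increases.

The available reference results are due to Bradley and Krause~\cite{bk}. Their vortex correlator uses an exponential model of the core, adds the density-weighted fields of the vortices, and replaces the boundary by an infrared regulator. For a single vortex it is positive at all separations, whereas the measured correlator turns negative near the system size~\cite{baker}. Their pulse correlator replaces the elongated envelope of the soliton by a circular one.

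In this work we obtain the vortex correlator with the exact core and a physical boundary, and bound the error uniformly in the separation. The boundary contributes at order one and accounts for the sign change. We then treat solitons directly from the equation of motion, finding the long-range correlations at every subsonic speed and the entire correlation function in the sonic limit.

Section~\ref{sec:bg} fixes notation and states the results we rely on. Section~\ref{sec:v} treats vortices in a disk, Sec.~\ref{sec:jr} treats solitons, and Sec.~\ref{sec:trap} covers smooth traps. We conclude in Sec.~\ref{sec:c}. Error estimates are proved in the appendices.

\section{Background}\label{sec:bg}
Vortex spectra are better understood than their transforms to position space. The point-vortex spectrum is known in the plane~\cite{novikov} and in a disk~\cite{ys}. Bradley and Anderson included a compressible core~\cite{ba}, and Ref.~\cite{spec} gave the spectrum of a central vortex in a Thomas-Fermi state. In position space, Chavanis and Sire treated randomly placed point vortices~\cite{cs}. For a single compressible vortex, the main result of Ref.~\cite{bk} is, in the units defined below,
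\begin{align}\label{old}
G_\Gamma(r)=I_0(\Gamma r/2)K_0(\Gamma r/2)-K_0(\Lambda r),
\end{align}
with regulator $\Gamma=2\pi/R$ and core slope $\Lambda\simeq0.825$.

\subsection{Gross-Pitaevskii equation}
We set $\hbar$, the mass, the background density $n_0$ and the healing length $\xi=\hbar/\sqrt{m\mu}$ to one, so the speed of sound is also one. The Gross-Pitaevskii equation (GPE) for $\psi=\sqrt n e^{i\Theta}$ is
\begin{align}\label{gpe}
i\partial_t\psi=-\tfrac12\nabla^2\psi+\eta\psi,\qquad \eta\equiv n-1 .
\end{align}

\subsection{Quantum vortices}
The vortex $\chi(\sigma)e^{i\theta}$, in polar coordinates $(\sigma,\theta)$, obeys
\begin{align}\label{chi}
\chi''+\chi'/\sigma-\chi/\sigma^2+2(1-\chi^2)\chi=0 .
\end{align}
The profile increases from $0$ to $1$, with $\chi\sim\Lambda\sigma$ at the origin and $1-\chi\sim1/(4\sigma^2)$ at infinity~\cite{herve}. Throughout, $\chi$ denotes this exact solution.

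\subsection{Jones-Roberts solitons}
We consider nonconstant finite-energy solutions $\psi(x-vt,y)$ with $0<v<1$, $\psi\to1$ at infinity, and the Jones-Roberts symmetries $\psi(-x,y)=\psi^*(x,y)$, $\psi(x,-y)=\psi(x,y)$. We write $\epsilon=\sqrt{1-v^2}$. The energy and momentum are
\begin{align}
\cE=\tfrac12\!\int(|\nabla\psi|^2+\eta^2),\quad P=\int\mathrm{Im}[(\psi^*-1)\partial_x\psi].
\end{align}
Three established facts are needed.
\begin{enumerate}[(a)]
\item The solution is smooth, and $|\nabla\psi|+|\eta|=O(|\bx|^{-2})$~\cite{grav04}.
\item The Pohozaev identities $\int\eta^2=vP$ and $\int|\partial_y\psi|^2=\cE-vP$ hold~\cite{jr,bgs}.
\item The solutions minimizing $\cE$ at small fixed $P$ have $\cE<P$, with $P$ of order $\epsilon$. As $P\to0$, the rescaled fields $\eta/\epsilon^2$ and $\partial_x\Theta/\epsilon^2$, as functions of $(\epsilon x,\epsilon^2y)$, converge in $L^2$ and uniformly, along subsequences and up to translation, to a Kadomtsev-Petviashvili ground state~\cite{bgs}. That ground state is unique and is the lump~\cite{lwy}.
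\end{enumerate}
The phase corresponding to the lump is~\cite{tsuchiya}
\begin{align}\label{lump}
\Theta_L=-\frac{2x}{\lambda^2/4+x^2+\epsilon^2y^2},\qquad\lambda=\frac{\sqrt3}{\epsilon}.
\end{align}

\subsection{Velocity spectrum and correlation function}
Let $\bu=\sqrt n\,\nabla\Theta$ and $\tilde\bu=(2\pi)^{-1}\int d^2\bx\,e^{-i\bk\cdot\bx}\bu$. In the energy unit $\varepsilon_0=\pi\hbar^2n_0/m$ of Ref.~\cite{bk}, the spectrum is $E(k)=k\langle|\tilde\bu|^2\rangle_\phi$, averaged over the direction $\phi$ of $\bk$. The correlator is~\cite{spec}
\begin{align}\label{Gdef}
G(r)=\int_0^\infty\!dk\,E(k)J_0(kr)=\frac1{2\pi}\int\bu\cdot M_r\bu ,
\end{align}
where $M_r$ averages a field over a circle of radius $r$ about each point. We put $g(r)=G(r)/G(0)$. Superscripts $i$ and $c$ refer to the divergence-free and curl-free parts of $\bu$, and $G=G^i+G^c$.

Three consequences of Eq.~\eqref{Gdef} will be used. First, $M_r$ is a self-adjoint contraction on $L^2$, so for every $r$
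\begin{align}\label{stab}
|G[\bu]-G[\bu']|\le\frac{\|\bu-\bu'\|_2(\|\bu\|_2+\|\bu'\|_2)}{2\pi}.
\end{align}
Second, a divergence-free field with vorticity $2\pi\nu$ of zero total circulation has $E(k)=k^{-1}\iint J_0(k|\bx-\bx'|)\,d\nu\,d\nu'$. The integral \eqref{Ilog} then gives
\begin{align}\label{logk}
G(r)=-\iint\ln\max(r,|\bx-\bx'|)\,d\nu(\bx)\,d\nu(\bx').
\end{align}
Third, a confined divergence-free flow has $\int\bu=0$, and hence
\begin{align}\label{sum}
\int_0^\infty G(r)\,r\,dr=\frac{1}{4\pi^2}\Big|\int\bu\Big|^2=0 .
\end{align}
Its correlator must change sign. Equation~\eqref{old} has a positive $1/r$ tail, so it violates this sum rule for every $\Gamma$.

\section{Vortices}\label{sec:v}
We calculate the contributions of the core and of the boundary separately, and then combine them.

\subsection{Exact core function}
The field $\bu$ of one vortex has vorticity $\chi'(\sigma)/\sigma$. Up to a factor $2\pi$ this is the probability density of an isotropic random vector $\bX$ with $\Pr(|\bX|<\sigma)=\chi(\sigma)$. Its transform is $T(k)=\int_0^\infty\chi'(\sigma)J_0(k\sigma)\,d\sigma$. For two cores separated by $\mathbf d$, define
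\begin{align}
\cK(r,d)&\equiv\int_0^\infty\frac{dk}{k}[1-T(k)^2]J_0(kr)J_0(kd)\label{K}\\
&=\Big\langle\ln\frac{\max(r,|\mathbf d+\bX-\bX'|)}{\max(r,d)}\Big\rangle,\notag
\end{align}
where $\bX'$ is an independent copy of $\bX$ and we used Eq.~\eqref{Ilog}. This function has the following properties.
\begin{enumerate}[(i)]
\item If $\chi$ is replaced by $1-e^{-\Lambda\sigma}$, then $T^2$ becomes $T_\Lambda^2=\Lambda^2/(k^2+\Lambda^2)$, and $\cK$ becomes the core term of Ref.~\cite{bk},
\begin{align}
\cK_\Lambda=I_0(\Lambda\min(r,d))\,K_0(\Lambda\max(r,d)).
\end{align}
\item As $r\to0$, $\cK(r,0)=\ln(\xi_*/r)+o(1)$, where $\ln\xi_*=\int_0^\infty\ln\sigma\,d(\chi^2)$. Indeed, the angular mean of $\ln|\bX-\bX'|$ is $\ln\max(|\bX|,|\bX'|)$.
\item As $r\to\infty$, $\cK(r,0)\sim1/(4r^2)$, whereas $\cK_\Lambda$ decays exponentially. To see this, note that $-r\partial_r\cK(r,0)=\Pr(|\bX-\bX'|>r)$. For $0<t<1$ this probability lies between $2[1-\chi(r+tr)]\chi(tr)$ and $2[1-\chi(r-tr)]+[1-\chi(tr)]^2$, so it is asymptotic to $1/(2r^2)$.
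\end{enumerate}

The exact core also admits a Bessel expansion. In the stereographic variable $t=(k^2-\Lambda^2)/(k^2+\Lambda^2)$, familiar from Fock's treatment of hydrogen, put $f(t)=(T_\Lambda^2-T^2)(k^2+\Lambda^2)^2/k^2$. Then
\begin{align}\label{Kf}
\cK-\cK_\Lambda=\frac1{4\Lambda^2}\int_{-1}^1dt\,f(t)J_0(kr)J_0(kd).
\end{align}
Since $T=O(1/k)$ at large $k$~\cite{ba} and $1-T=O(k^2|\ln k|)$ at small $k$, $f$ is square integrable. Expand it in Legendre polynomials, $f=\sum_nf_nP_n(t)$. Each $P_n$ is a polynomial in $\Lambda^2/(k^2+\Lambda^2)$, so differentiating Eq.~\eqref{IJJ} gives
\begin{align}\label{series}
\cK=\cK_\Lambda-\sum_{n=0}^\infty f_n\sum_{j=0}^n\binom nj\binom{n+j}j\frac{\Lambda^{2j}\,\partial_{\Lambda^2}^{\,j+1}\cK_\Lambda}{(j+1)!}.
\end{align}
By Eq.~\eqref{Kf}, truncating the sum over $n$ incurs an error of at most $\sqrt2/(4\Lambda^2)$ times the $L^2$ truncation error of $f$. The series therefore converges uniformly in $r$ and $d$.

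\subsection{Boundary contribution}
Place $N$ point vortices of charge $q_j=\pm1$ at complex positions $Ra_j$ in a disk of radius $R$, and let $s=r/R$. Let $\bV$ be their velocity field, including images, extended by zero outside the disk. In scaled coordinates its vorticity measure is $\nu=\sum_jq_j(\delta_{a_j}-\nu_{a_j})$. Here $\nu_a$ is the Poisson measure on the unit circle, representing the vortex sheet at the wall, as in the spectral calculation of Ref.~\cite{ys}.

We insert $\nu$ into Eq.~\eqref{logk} and use $\ln\max(s,z)=\ln z+\ln_+(s/z)$, where $\ln_+=\max(\ln,0)$. The first term is integrated by $\int\ln|a-\zeta|\,d\nu_b(\zeta)=\ln|1-\bar ab|$. The second defines
\begin{align}
H(a,b)\equiv\int\ln_+\frac{s}{|a-\zeta|}\,d\nu_b(\zeta).
\end{align}
The double integral over two sheets reduces to a single one. If $\zeta$ and $\zeta'$ are independent with distributions $\nu_a$ and $\nu_b$, then $\bar\zeta\zeta'$ has moments $(\bar ab)^n$ and so has distribution $\nu_{\bar ab}$. The correlator of $\bV$ is therefore
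\begin{align}\label{G0}
G_0(s)=\sum_{i,j}q_iq_j\Big[&\ln\frac{|1-\bar a_ia_j|}{\max(s,|a_i-a_j|)}\notag\\
&+2H(a_i,a_j)-H(1,\bar a_ia_j)\Big].
\end{align}

The function $H$ has a closed form. It vanishes for $s\le1-|a|$ and equals $\ln(s/|1-\bar ab|)$ for $s\ge1+|a|$. Between these values, the integrand is supported on the arc with ends $\zeta_\pm=e^{i(\arg a\pm\vartheta)}$, where $2|a|\cos\vartheta=1+|a|^2-s^2$. The substitution $\omega=(\zeta-b)/(1-\bar b\zeta)$ makes $\nu_b$ uniform and gives
\begin{align}
|a-\zeta|=|1-\bar ab|\,\frac{|1-p\omega|}{|1+\bar b\omega|},\qquad p=\frac{\bar a-\bar b}{1-\bar ab},
\end{align}
with $|p|\le1$. As $-\mathrm{Im}\Li_2(pe^{i\varphi})$ is a primitive of $\ln|1-pe^{i\varphi}|$,
\begin{align}\label{H}
2\pi H=\Delta\ln\frac{s}{|1-\bar ab|}+\mathrm{Im}\big[\Li_2(p\omega)-\Li_2(-\bar b\omega)\big]_{\omega_-}^{\omega_+}.
\end{align}
Here $\omega_\pm$ are the images of $\zeta_\pm$, and $\Delta$ is the length of the counterclockwise arc from $\omega_-$ to $\omega_+$.

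\subsection{Vortex distributions}
Now consider the wavefunction
\begin{align}\label{prod}
\psi=h(\bx)\prod_{j=1}^N\chi(|\bx-\bx_j|)\,e^{i\Theta},\qquad\nabla\Theta=\bV,
\end{align}
inside the disk, with $\psi=0$ outside. The envelope describes healing at the wall and need only satisfy
\begin{align}\label{env}
0\le h\le1,\qquad 1-h\le C_0e^{-(R-|\bx|)/2}.
\end{align}
Suppose $|a_j|\le1-\delta$. Let $\ell\ge2$ be the smallest of $\delta R$ and the vortex separations $r_{ij}$, $i\ne j$. Appendix~\ref{app:err} proves that, for all $r>0$,
\begin{gather}
G^i(r)=G_0(r/R)-\sum_{i,j}q_iq_j\,\cK(r,r_{ij})+\mathcal R(r),\label{main}\\
|\mathcal R(r)|+|G^c(r)|\le C\Big(\frac1R+\frac{\ln\ell}{\ell^2}\Big),\label{bound}
\end{gather}
where $C$ depends only on $N$, $\delta$ and $C_0$.

Equations \eqref{G0}--\eqref{bound} are our principal result for vortices. They contain no adjustable scale and cover any total charge. The field $\bu$ of Eq.~\eqref{prod} is not a sum of single-vortex fields, and the bound includes that difference.

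\subsection{Few vortex states}
\emph{Central vortex.---} Appendix~\ref{app:err} shows that the exact stationary GPE vortex in a hard-wall disk has the form \eqref{prod}, with $h$ obeying \eqref{env}. Put $\vartheta=2\arcsin(s/2)$ for $s\le2$ and $\vartheta=\pi$ beyond. With the Clausen function $\Cl_2\vartheta=\mathrm{Im}\Li_2(e^{i\vartheta})$, the correlator of this solution is
\begin{align}\label{one}
G(r)=|\ln s|-\frac{\vartheta\ln s+\Cl_2\vartheta}{\pi}-\cK(r,0)+O(R^{-1}),
\end{align}
and $G(0)=\ln(R/\xi_*)+O(R^{-1})$. This replaces Eq.~\eqref{old}. The boundary part obeys $sG_0'=\mathrm{sgn}(s-1)-\vartheta/\pi$ and vanishes for $s\ge2$. Its minimum is at $r=R$, where
\begin{align}
G_0(1)=-\Cl_2(\pi/3)/\pi\simeq-0.323 .
\end{align}
At the same point Eq.~\eqref{old} tends to $I_0(\pi)K_0(\pi)\simeq+0.16$ as $R\to\infty$.

\emph{Pair and dipole.---} For two vortices at $a_j=\pm a$, $a=d/2R$, and $s<1-a$,
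\begin{align}
G_0={}&2\ln\frac{1-a^2}{s}-2H(1,a^2)\notag\\
&\pm2\Big[\ln\frac{1+a^2}{\max(s,2a)}-H(1,-a^2)\Big].
\end{align}
The upper sign is for equal charges. Expanding the Poisson measure gives $H(1,b)=H(1,0)+b(\vartheta+\sin\vartheta)/\pi+O(b^2)$ for real $b$. For a dipole and $2a<s<1-a$ we find
\begin{align}
G_0=-\frac{d^2}{R^2}\Big(1+\frac{\vartheta+\sin\vartheta}{\pi}\Big)+O(a^6).
\end{align}
Confinement thus makes $G_0$ negative beyond the dipole separation.

\section{Jones-Roberts solitons}\label{sec:jr}
We return to the infinite plane and work with exact solutions of the GPE.

\subsection{Long-range correlations at arbitrary speed}
Following Gravejat~\cite{grav04,grav05}, let $\Phi$ be the phase $\Theta$ multiplied by a smooth radial cutoff. The cutoff vanishes on a disk containing any vortices and equals one far away. With the current $\mathbf j=\mathrm{Im}(\psi^*\nabla\psi)$, define
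\begin{align}
\bp&=\mathbf j-\nabla\Phi,\qquad\bw=\bu-\nabla\Phi,\notag\\
\tau&=\tfrac12|\nabla\psi|^2+\eta^2-vp_x .
\end{align}
Multiplying Eq.~\eqref{gpe} by $\psi^*$ and taking imaginary and real parts gives
\begin{align}
\nabla^2\Phi-v\partial_x\eta&=-\nabla\cdot\bp,\label{e1}\\
(1-\tfrac14\nabla^2)\eta-v\partial_x\Phi&=-\tau.\label{e2}
\end{align}
Eliminating $\eta$, and writing $Q=\epsilon^2k_x^2+k_y^2$, we obtain the exact representation
\begin{align}\label{urep}
\tilde\bu=\tilde\bw-\bk\,\frac{(1+k^2/4)\,\bk\cdot\tilde\bp+vk_x\tilde\tau}{Q+k^4/4}.
\end{align}

The sources $\bp$, $\tau$, $\bw$ decay as $|\bx|^{-4}$ and are even under $\bx\to-\bx$. Their $y$ components integrate to zero. We have $\int p_x=P$, and fact (b) gives $\int\tau=\cE-vP/2$. Hence $\tilde p_x(0)+v\tilde\tau(0)=\epsilon\alpha$, with
\begin{align}\label{alpha}
\alpha=\frac{v\cE+(1-v^2/2)P}{2\pi\epsilon}>0 .
\end{align}
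This recovers the known far field $\Theta_0=-\alpha x/(x^2+\epsilon^2y^2)$~\cite{jr,grav05}. One further number enters, the hydrodynamic impulse of $\bu$ divided by $2\pi$:
\begin{align}
W\equiv\tilde w_x(0)=\frac1{2\pi}\int y\,(\partial_xu_y-\partial_yu_x).
\end{align}

At this order $E(k)\propto k$, which produces no tail in $G$. The tail comes from logarithms at the next order, generated by the nonlinear far field. Equation~\eqref{e2} gives $\eta\simeq v\partial_x\Theta_0$, so that at large distances
\begin{align}\label{src}
\bp\simeq2\bw\simeq v\,\partial_x\Theta_0\nabla\Theta_0,\qquad\tau\simeq\tfrac12|\nabla\Theta_0|^2 .
\end{align}
An even source with leading part $F$, homogeneous of degree $-4$, has a term $L[F]\ln k$ in its transform, where
\begin{align}\label{L}
L[F]=\tfrac12\langle(\bk\cdot\hat{\mathbf n})^2F(\hat{\mathbf n})\rangle_{\hat{\mathbf n}}
\end{align}
and $\hat{\mathbf n}$ is a unit vector. Appendix~\ref{app:far} justifies this expansion and bounds its remainder.

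The average in Eq.~\eqref{L} is the coefficient of a logarithmically divergent integral, so it can be evaluated on ellipses. Put $x=\varrho\cos\beta$ and $\epsilon y=\varrho\sin\beta$, with Jacobian $\varrho/\epsilon$. Then $\nabla\Theta_0=\alpha\varrho^{-2}(\cos2\beta,\epsilon\sin2\beta)$. The factor $(\bk\cdot\bx)^2$ contains only the angular harmonics $0$ and $2$, and products of components of $\nabla\Theta_0$ contain only $0$ and $4$. Therefore
\begin{align}
L[(\partial_x\Theta_0)^2]=\frac{L[(\partial_y\Theta_0)^2]}{\epsilon^2}=\frac{\alpha^2Q}{8\epsilon^3},
\end{align}
and the mixed product gives zero. With $\gamma\equiv v\alpha^2/(16\epsilon^3)$, the logarithmic coefficients of $w_x$, $p_x$ and $v\tau$ are $\gamma Q$, $2\gamma Q$ and $(1+\epsilon^2)\gamma Q$. Equation~\eqref{urep} becomes
\begin{align}\label{uexp}
\tilde\bu={}&\hat\bx\,[W+\gamma Q\ln k]-\bk k_x\Big[\frac{\epsilon\alpha}{Q}+(3+\epsilon^2)\gamma\ln k\Big]\notag\\
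&+k^2\mathbf a(\phi)+O(k^{5/2}),
\end{align}
where $\hat\bx$ is the direction of motion and $\mathbf a$ is smooth.

Let $q=Q/k^2$. Omitting the last line of Eq.~\eqref{uexp}, the components transverse and parallel to $\bk$ are, up to sign,
\begin{align}
\tilde u^i&=\sin\phi\,[W+\gamma q\,k^2\ln k],\label{ui}\\
\tilde u^c&=\cos\phi\,[W-\epsilon\alpha/q+\gamma(q-3-\epsilon^2)k^2\ln k].
\end{align}
We square these and use the averages
\begin{align*}
\langle q\sin^2\phi\rangle&=\frac{3+\epsilon^2}{8},&\langle q\cos^2\phi\rangle&=\frac{1+3\epsilon^2}{8},\\
\Big\langle\frac{\cos^2\phi}{q}\Big\rangle&=\frac1{\epsilon(1+\epsilon)},&\Big\langle\frac{\cos^2\phi}{q^2}\Big\rangle&=\frac1{2\epsilon^3}.
\end{align*}
Inverting with Eq.~\eqref{Iklog}, we arrive at
\begin{align}
E^{i,c}(k)&=A^{i,c}k+\tfrac14B^{i,c}k^3\ln k+O(k^3),\\
G^{i,c}(r)&=B^{i,c}r^{-4}+O(r^{-9/2}),\label{tail}
\end{align}
as $k\to0$ and $r\to\infty$ for a fixed soliton. The amplitudes are
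\begin{align}
A^i&=\tfrac12W^2,\qquad B^i=(3+\epsilon^2)\gamma W,\label{AB}\\
A^c&=\frac12\Big(W-\frac{2\alpha}{1+\epsilon}\Big)^2+\frac{\alpha^2(1-\epsilon)^2}{2\epsilon(1+\epsilon)^2},\\
B^c&=\gamma\Big[\frac{4\alpha(6-\epsilon+\epsilon^2)}{1+\epsilon}-(11+\epsilon^2)W\Big].\label{Bc}
\end{align}

These expressions hold with or without vortices, including at intermediate speeds where no analytical wavefunction is known. They have several consequences.
\begin{enumerate}
\item Since $A^c>0$, every dipole has a compressible part. Since $\gamma>0$ in Eq.~\eqref{ui}, every vortex-free pulse has an incompressible part. The identification of each regime with one Helmholtz component~\cite{bk} is only approximate.
\item For a slow dipole, the point-vortex values $\alpha=W=d$, $v=1/d$, $\epsilon\to1$ cancel the leading terms of $B^c$ and give $G^i\simeq d^2/(4r^4)$. The dipole correlator of Ref.~\cite{bk} decays exponentially for $r>d$.
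\item The two infrared slopes are fixed by $\alpha$ and $W$, and the same two numbers fix both tails. This gives a test of experimental data at known speed.
\end{enumerate}

\subsection{Rarefaction pulse}
Near the speed of sound we can obtain $G$ at all separations. We first calculate the correlator $G_L$ of $\nabla\Theta_L$ without the circular approximation. Equation~\eqref{lump} has transform
\begin{align}
\tilde\Theta_L=\frac{i\lambda}{\epsilon}\frac{k_x}{\kappa}K_1(\lambda\kappa/2),\qquad\kappa^2=k_x^2+k_y^2/\epsilon^2,
\end{align}
so that
\begin{align}\label{GL}
G_L=\frac{\lambda^2}{2\pi\epsilon^2}\int d^2\bk\,\frac{k^2k_x^2}{\kappa^2}K_1(\lambda\kappa/2)^2J_0(kr).
\end{align}
Equation~\eqref{IK1} expresses $K_1^2$ as an integral of $K_2(M\kappa)$, with $M=\lambda\cosh t$. Let $Z=M^2+x^2+\epsilon^2y^2$. We have $(\partial_x^2+\epsilon^{-2}\partial_y^2)^2Z\ln Z=32M^4/Z^3$, so Eq.~\eqref{IKn} shows that $K_2(M\kappa)/\kappa^2$ is the transform of $\epsilon Z\ln Z/(4M^2)$ for $\bk\ne0$.

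The factor $k^2k_x^2$ acts as $\nabla^2\partial_x^2$, and $\nabla^2$ commutes with the angular average. Also $\partial_x^2(Z\ln Z)=2\ln Z+2+4x^2/Z$. On a circle of radius $r$, the mean of $\ln Z$ is $2\ln[(l_1+l_2)/2]$ and the mean of $x^2/Z$ is $r^2/[l_1(l_1+l_2)]$, where $l_1^2=M^2+r^2$ and $l_2^2=M^2+\epsilon^2r^2$. Thus, for every $\epsilon$,
\begin{align}\label{GLex}
G_L=\frac2\epsilon\nabla_r^2\!\int_0^\infty\!\!dt\,\sech^2t\Big[\ln(l_1+l_2)+\frac{r^2}{l_1(l_1+l_2)}\Big],
\end{align}
with $\nabla_r^2=r^{-1}\partial_rr\partial_r$. In particular $G_L(0)=4\epsilon(3+\epsilon^2)/9$.

For the sonic limit, rescale $k_x$ and $k_y/\epsilon$ by $\lambda$ in Eq.~\eqref{GL}. Dominated convergence allows the replacement $k\to|k_x|$ as $\epsilon\to0$. The convergence is uniform in $r/\lambda$, because $k\ge|k_x|$ and $J_0$ decays. The $k_y$ integral is Eq.~\eqref{Ipar}, which leaves the limiting spectrum
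\begin{align}\label{Eson}
E^c(k)\simeq\frac{2\lambda}{\epsilon}k^2K_1(\lambda k).
\end{align}
Its Hankel transform follows from Eq.~\eqref{IKn}.

This limit carries over to the energy-minimizing GPE solitons. Facts (b) and (c) give $\|u_y\|_2^2\le\cE-vP\le\epsilon^2P$, and fact (c) controls $u_x$. After a translation, therefore, $\|\bu-\nabla\Theta_L\|_2=o(\sqrt\epsilon)$. Since $\nabla\Theta_L$ is curl free and has norm of order $\sqrt\epsilon$, Eq.~\eqref{stab} yields $G^i=o(\epsilon)$, $G^c(0)=4\epsilon/3+o(\epsilon)$, and
\begin{align}\label{lor}
g^c(r)=\frac1{(1+r^2/\lambda^2)^2}+o(1),
\end{align}
uniformly in $r$ as $v\to1$.

The circular approximation of Ref.~\cite{bk} identifies the correct scale $\lambda$, but it does not become exact in this limit. It gives $G(0)=16\epsilon^2/9$, which has the wrong power of $\epsilon$. Its normalized correlator behaves as $1-\frac{12}5(r/\lambda)^2$ and $\frac38(\lambda/r)^4$ at small and large $r$. Equation~\eqref{lor} gives $1-2(r/\lambda)^2$ and $(\lambda/r)^4$.

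The two soliton calculations provide a check on each other. The lump values $\cE\simeq P\simeq8\pi\epsilon/3$ give $\alpha\to2$, while $W=O(\epsilon)$. Equations \eqref{AB}--\eqref{Bc} then give $A^c\simeq2/\epsilon$ and $B^c\simeq12/\epsilon^3$. These are the slope of Eq.~\eqref{Eson} and the tail coefficient $(4\epsilon/3)\lambda^4$ of its transform.

\section{Trapped system}\label{sec:trap}
For a central vortex on a smooth background, take $\psi=\rho(\sigma/R)\chi(\sigma)e^{i\theta}$. Here $\rho$ decreases from one to zero, at least exponentially at infinity, and $1-\rho(s)\le Cs$. The point-vortex field is $\bV=\rho\hat{\boldsymbol\theta}/\sigma$, and Appendix~\ref{app:err} gives
\begin{align}\label{trap}
G(r)=G_0(r/R)-\cK(r,0)+O(R^{-1})
\end{align}
uniformly in $r$. The vorticity of $\bV$ is a point charge screened by the distribution of an isotropic vector $\bY$ with $\Pr(|\bY|>s)=\rho(s)$. Differentiating Eq.~\eqref{logk},
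\begin{align}\label{ode}
-sG_0'(s)=2\rho(s)-\Pr(|\bY-\bY'|>s),
\end{align}
where $\bY'$ is an independent copy and $G_0(\infty)=0$.

\emph{Harmonic trap.---} For the Thomas-Fermi profile $\rho=\sqrt{1-s^2}$, $\bY$ is the planar projection of a uniform point on the unit sphere. The chord joining two such points is isotropic, with length density $l/2$ on $[0,2]$. Hence
\begin{align}
\Pr(|\bY-\bY'|>s)&=\tfrac12\int_s^2\sqrt{l^2-s^2}\,dl\notag\\
&=\sqrt{1-s^2/4}-\tfrac14s^2\arsech(s/2).
\end{align}
Integrating Eq.~\eqref{ode} gives
\begin{align}\label{TF}
G_0={}&2\big[\arsech s-\sqrt{1-s^2}\big]\notag\\
&-\Big(1+\frac{s^2}8\Big)\arsech\frac s2+\frac32\sqrt{1-\frac{s^2}4}.
\end{align}
The first line is present only for $s<1$, and the second only for $s<2$. This is the analytical form of the outer part of the correlator computed in Ref.~\cite{spec}. It behaves as $-\ln s-1/2$ at small $s$, and $G_0(1)\simeq-0.18$.

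\emph{Gaussian beam.---} For a fluid of light with background density $e^{-\sigma^2/R^2}$, both $\bY$ and $\bY-\bY'$ are Gaussian. The right side of Eq.~\eqref{ode} is $2e^{-s^2/2}-e^{-s^2/4}$, and
\begin{align}\label{gauss}
G_0=\mathrm E_1(s^2/2)-\tfrac12\mathrm E_1(s^2/4),
\end{align}
where $\mathrm E_1$ is the exponential integral. Both \eqref{TF} and \eqref{gauss} satisfy the sum rule \eqref{sum} and become negative at separations of order $R$, as observed in Ref.~\cite{baker}.

\section{Conclusions}\label{sec:c}
We have expressed the velocity correlator of confined vortices through an explicit boundary function and a universal core function, with an error bounded at all separations. For Jones-Roberts solitons we found the exact long-range correlations of both Helmholtz components at any subsonic speed, and the complete correlator in the sonic limit.

The results for the central vortex in a disk and for solitons concern exact GPE solutions. Those for general vortex positions and smooth traps concern the stated product wavefunctions, and Eq.~\eqref{stab} bounds the effect of departures from them. The core coefficients $f_n$ require the solution of Eq.~\eqref{chi}, and we have not evaluated them numerically. It remains open whether $W$ can be expressed through $v$, $\cE$ and $P$, and we have not determined the rate of convergence in Eq.~\eqref{lor}. Equation~\eqref{main} could also be averaged over vortex ensembles, to separate clustering from confinement in measurements of planar turbulence.

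\appendix
\section{Error bound for vortices}\label{app:err}
Let $\bv_j$ be the unit point-vortex field about $\bx_j$, let $\chi_j=\chi(|\bx-\bx_j|)$, and let $\sigma$ be the distance to the nearest vortex. Define
\begin{align}
\bS=\bV-\sum_jq_j\bv_j,\qquad\bD=\sum_jq_j(1-\chi_j)\bv_j,
\end{align}
and $\bU=\bV-\bD=\sum_jq_j\chi_j\bv_j+\bS$. The field $\bU$ is divergence free. The field $\bS$ is the image field inside the disk and $-\sum_jq_j\bv_j$ outside, so $|\bS|\le C/R$ everywhere. Also $\|\bD\|_1\le C$.

Multiplying $\bv_j$ by $\chi_j$ multiplies its transform by $T$. Expanding $|\tilde\bU|^2-|\tilde\bV|^2$ in Eq.~\eqref{Gdef} therefore gives
\begin{align}\label{GU}
G[\bU]=G_0-\sum_{i,j}q_iq_j\cK(r,r_{ij})-\frac1\pi\int\bD\cdot M_r\bS,
\end{align}
and the last term is $O(1/R)$. With $\be=\bu-\bU$,
\begin{align}\label{diff}
2\pi\big|G[\bu]-G[\bU]\big|\le2\Big|\int\be\cdot M_r\bU\Big|+\|\be\|_2^2,
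\end{align}
and $2\pi|G^c|\le\|\be\|_2^2$. It remains to bound these two quantities.

The field $M_r(\chi_j\bv_j)$ is generated by a radial probability distribution of vorticity. It is thus azimuthal about $\bx_j$, with magnitude at most $1/|\bx-\bx_j|$. It is also bounded by $\sup\chi/\sigma$. Consequently, uniformly in $r$,
\begin{align}\label{MU}
|M_r\bU|\le\frac{C}{1+\sigma}+\frac CR .
\end{align}
Write $\Pi=\prod_j\chi_j$ and split $\be=\be_w+\be_c$, with $\be_w=(h-1)\Pi\bV$ and $\be_c=(\Pi-1)\bV+\bD$.

\emph{Wall.---} Inside the disk, $|\Pi\bV|$ and $|M_r\bU|$ are at most $C/(1+\sigma)$. By Eq.~\eqref{env}, both $\|\be_w\|_2^2$ and $|\int\be_w\cdot M_r\bU|$ are at most $C\int(1-h)(1+\sigma)^{-2}\le C/R$.

\emph{Cores.---} Where $\sigma\ge\ell/2$ we have $|\be_c|\le C\sigma^{-3}$. In the ball $|\bx-\bx_j|<\ell/2$, write $\bV=q_j\bv_j+\bV_j$. Then $|\bV_j|\le C/\ell$, $|\nabla\bV_j|\le C/\ell^2$, and $1-\chi_l\le C/\ell^2$ for $l\ne j$. It follows that
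\begin{align}\label{ec}
\be_c=-(1-\chi_j)\bV_j(\bx_j)+O\Big(\frac{1}{\ell^2(1+\sigma)}\Big).
\end{align}
These estimates give $\|\be_c\|_2^2\le C/\ell^2$ and $\|\be_c\|_1\le C$. The latter bounds the pairing with $M_r\bS$ by $C/R$.

For the remaining part of $M_r\bU$, the region $\sigma\ge\ell/2$ contributes $O(\ell^{-2})$. The first term of Eq.~\eqref{ec} is a constant vector times a radial function, so its integral against the azimuthal field $M_r(\chi_j\bv_j)$ vanishes. The fields of the other vortices are $O(1/\ell)$ in the ball, and contribute $O(\ell^{-2}\ln\ell)$. So does the remainder in Eq.~\eqref{ec}. This proves Eqs.~\eqref{main} and \eqref{bound}.

\emph{Smooth traps.---} Here $\bS=(\rho-1)\bv_1$ again obeys $|\bS|\le C/R$, so Eqs.~\eqref{GU}--\eqref{MU} still hold. Now $\be=(1-\rho)(1-\chi)\bv_1$, so $|\be|\le C(1-\chi)/R$ and $\|\be\|_1\le C$. Equation~\eqref{diff} is then $O(1/R)$, proving Eq.~\eqref{trap}.

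\emph{Exact central vortex.---} Write the stationary solution as $h(\sigma)\chi(\sigma)e^{i\theta}$, with $h>0$ on $[0,R)$ and $h(R)=0$. Division by a known solution is the device of Lassoued and Mironescu~\cite{lm}. It gives
\begin{align}
(\sigma\chi^2h')'=-2\sigma\chi^4h(1-h^2).
\end{align}
If $h(0)\ge1$, then $h$ is nondecreasing and cannot vanish at $R$. Hence $h(0)<1$ and $h$ decreases.

Choose $\sigma_1$, independent of $R$, beyond which $\chi^2\ge2/3$ and $1/\sigma+2\chi'/\chi\le1$. We may assume $R>\sigma_1$. Let $\sigma_0$ be the first point in $[\sigma_1,R]$ with $h\le1/2$. Beyond $\sigma_0$, the function $z=-h'/h\ge0$ obeys $z'\ge z^2-z+1\ge(1+z^2)/2$. It diverges within a distance $\pi$, so $R\le\sigma_0+\pi$.

On $[\sigma_1,\sigma_0]$, the function $z=-h'/(1-h)\ge0$ obeys $z'\ge1-z-z^2$. Thus $z\ge1/2$ on $[\sigma_1+2,\sigma_0]$, and $1-h\le e^{-(\sigma_0-\sigma)/2}$ there. Monotonicity of $h$ extends this bound, up to a constant, to all $\sigma$. This is Eq.~\eqref{env}.

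\section{Soliton far field}\label{app:far}
We say that a function is in $S^{-m}$ if it is bounded, is smooth outside a disk, and satisfies $|\partial^\beta F|\le C_\beta|\bx|^{-m-|\beta|}$ there for every multi-index $\beta$. The notation $O_*(k^m)$ denotes the analogous bounds $C_\beta k^{m-|\beta|}$ near $\bk=0$.

We use standard consequences of dyadic decomposition~\cite{stein}, for $m>0$. A smoothly cut off $O_*(k^m)$ function has transform in $S^{-2-m}$. If $F\in S^{-2-m}$ and $m$ is not an integer, then $\tilde F$ is a Taylor polynomial plus $O_*(k^m)$.

\emph{Decay of derivatives.---} We show by induction on $m$ that
\begin{align}\label{ind}
|\partial^\beta\nabla\Phi|+|\partial^\beta\eta|\le C|\bx|^{-2-\min(|\beta|,m)}
\end{align}
for all $\beta$ at large $|\bx|$. For $m=0$ this follows from fact (a) and interior elliptic estimates for the differentiated GPE. The sources $\bp$ and $\tau$ are smooth, and far away they are at least quadratic in $\eta$, $\nabla\eta$ and $\nabla\Phi$. So Eq.~\eqref{ind} bounds their derivatives by $C|\bx|^{-4-\min(|\beta|,m)}$.

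By Eqs.~\eqref{e1} and \eqref{e2}, $\nabla\Phi$ and $\eta$ are obtained from $\bp$ and $\tau$ by Fourier multipliers whose derivatives are bounded by $Ck^{-|\beta|}$ for all $\bk\ne0$. Their kernels have derivatives bounded by $C|\bx|^{-2-|\beta|}$ away from the origin~\cite{stein}.

Split each source with a smooth cutoff supported in the ball of radius $|\bx|/2$ about $\bx$. For the outer part, put the derivatives on the kernel, which gives $O(|\bx|^{-2-|\beta|})$. For the inner part, put them on the source, which gives $O(|\bx|^{-4-\min(|\beta|,m)}\ln|\bx|)$. This proves Eq.~\eqref{ind} for $m+1$. Hence $\nabla\Phi,\eta\in S^{-2}$ and $\bp,\tau,\bw\in S^{-4}$.

\emph{Expansion of the sources.---} Since the sources are even, their transforms equal their values at zero plus $O_*(k^{3/2})$. The high-wavenumber part of $\nabla\Phi$ decays rapidly, so the multiplier in Eq.~\eqref{urep} gives $\nabla\Phi-\nabla\Theta_0\in S^{-3}$ away from the origin. Equation~\eqref{e2} gives $\eta-v\partial_x\Phi\in S^{-4}$. Thus Eq.~\eqref{src} holds with errors in $S^{-5}$. These errors transform to a quadratic polynomial plus $O_*(k^{5/2})$.

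For the homogeneous leading part, restricted to $|\bx|>1$, the radial integral is
\begin{align}
\int_1^\infty\frac{\cos(z\sigma)-1}{\sigma^3}\,d\sigma=\frac{z^2}2\ln|z|+\mathcal A(z),
\end{align}
where $z=\bk\cdot\hat{\mathbf n}$ and $\mathcal A$ is even, entire and zero at the origin. Averaging against the smooth function $F(\hat{\mathbf n})$ gives $L[F]\ln k$, a term homogeneous of degree two and smooth in angle, and $O_*(k^4)$. This proves Eqs.~\eqref{L} and \eqref{uexp}, with remainder $O_*(k^{5/2})$.

\emph{Inversion.---} For either Helmholtz component we now have
\begin{align}
E(k)/k=A+\tfrac14Bk^2\ln k+B'k^2+O_*(k^{5/2}).
\end{align}
Insert a smooth cutoff about $\bk=0$ in Eq.~\eqref{Gdef}. The polynomial terms give rapidly decaying contributions, the logarithm gives $B/r^4$, and the remainder gives $O(r^{-9/2})$.

Finally, $\bu$ is the sum of a bounded compactly supported field and a smooth field in $S^{-2}$. Every $\bk$ derivative of $\tilde\bu$ is therefore square integrable away from $\bk=0$, and every derivative of $|\tilde\bu^{i,c}|^2$ is integrable there. That region contributes less than any power of $1/r$, which proves Eq.~\eqref{tail}.

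\section{Bessel integrals}
The following identities are standard~\cite{gr}. For vortices we use
\begin{gather}
\int_0^\infty\frac{dk}k[J_0(ka)J_0(kr)-J_0(k)]=-\ln\max(a,r),\label{Ilog}\\
\int_0^\infty dk\,\frac{kJ_0(kr)J_0(kd)}{k^2+\Lambda^2}=\cK_\Lambda(r,d).\label{IJJ}
\end{gather}
For solitons we use
\begin{gather}
\int_0^\infty dk\,k^3\ln k\,J_0(kr)=\frac4{r^4},\label{Iklog}\\
K_1(z)^2=2\int_0^\infty dt\,K_2(2z\cosh t),\label{IK1}\\
\int_0^\infty dk\,k^{n+1}K_n(Mk)J_0(kr)=\frac{n!\,(2M)^n}{(M^2+r^2)^{n+1}},\label{IKn}
\end{gather}
where Eq.~\eqref{Iklog} is understood as a distribution for $r>0$. We also need, for $k>0$,
\begin{align}\label{Ipar}
\int_{-\infty}^\infty dq\,\frac{K_1(a\sqrt{k^2+q^2})^2}{k^2+q^2}=\frac{\pi K_1(2ak)}{ak^2}.
\end{align}
This is Parseval's identity applied to
\begin{align}
\int_{-\infty}^\infty dy\,e^{-iqy-k\sqrt{a^2+y^2}}=\frac{2akK_1(a\sqrt{k^2+q^2})}{\sqrt{k^2+q^2}}.
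\end{align}

\begin{thebibliography}{99}
\bibitem{baker} M. Baker-Rasooli, T. Aladjidi, N. A. Krause, A. S. Bradley, and Q. Glorieux, Phys. Rev. Lett. \textbf{134}, 233401 (2025).
\bibitem{kath} E. Kath, J. Duch\^ene, H. Jang, F. Arrouas, H. Strobel, and M. K. Oberthaler, arXiv:2611.31502.
\bibitem{nore} C. Nore, M. Abid, and M. E. Brachet, Phys. Rev. Lett. \textbf{78}, 3896 (1997).
\bibitem{review} A. S. Bradley, T. W. Neely, X. Yu, and B. P. Anderson, arXiv:2607.22244.
\bibitem{jr} C. A. Jones and P. H. Roberts, J. Phys. A \textbf{15}, 2599 (1982).
\bibitem{jpr} C. A. Jones, S. J. Putterman, and P. H. Roberts, J. Phys. A \textbf{19}, 2991 (1986).
\bibitem{bk} A. S. Bradley and N. A. Krause, \emph{Velocity correlations of vortices and rarefaction pulses in compressible planar quantum fluids}, arXiv:2502.08930.
\bibitem{novikov} E. A. Novikov, Sov. Phys. JETP \textbf{41}, 937 (1975).
\bibitem{ys} T. Yoshida and M. M. Sano, J. Phys. Soc. Jpn. \textbf{74}, 587 (2005); arXiv:cond-mat/0411611.
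\bibitem{ba} A. S. Bradley and B. P. Anderson, Phys. Rev. X \textbf{2}, 041001 (2012).
\bibitem{spec} A. S. Bradley, R. K. Kumar, S. Pal, and X. Yu, Phys. Rev. A \textbf{106}, 043322 (2022).
\bibitem{cs} P.-H. Chavanis and C. Sire, Phys. Fluids \textbf{13}, 1904 (2001).
\bibitem{herve} R.-M. Herv\'e and M. Herv\'e, Ann. Inst. H. Poincar\'e C \textbf{11}, 427 (1994).
\bibitem{grav04} P. Gravejat, Ann. Inst. H. Poincar\'e C \textbf{21}, 591 (2004).
\bibitem{bgs} F. B\'ethuel, P. Gravejat, and J.-C. Saut, Dyn. Partial Differ. Equ. \textbf{5}, 241 (2008); arXiv:0806.1122.
\bibitem{lwy} Y. Liu, J. Wei, and W. Yang, \emph{Uniqueness of lump solutions of KP-I equation}, arXiv:2309.01048.
\bibitem{tsuchiya} S. Tsuchiya, F. Dalfovo, and L. Pitaevskii, Phys. Rev. A \textbf{77}, 045601 (2008).
\bibitem{grav05} P. Gravejat, Asymptot. Anal. \textbf{45}, 227 (2005).
\bibitem{lm} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
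\bibitem{stein} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Chap.~VI.
\bibitem{gr} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).
\end{thebibliography}
\end{document}
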